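\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\LC{\mathrm{LC}_n}
\def\sphere{S^{n-1}}
\def\ball{B_2^n}
\def\F{\mathcal{F}_T}
\def\Se{S_T^e}
\def\Ss{S_T^s}
\def\HH{\mathcal{H}^{n-1}}
\def\CC{\mathscr{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The spectral area measures for log-concave functions and their Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A log-concave function $e^{-\phi}$ determines the Schr\"odinger operator $-\Delta+\phi$. The ground state energy of this operator, and its free energy at each positive temperature, are differentiated with respect to the Asplund sum. The derivative is given by a measure on $\R^n$ and a measure on $\sphere$. The Minkowski problem for this pair is solved completely, including uniqueness, with no symmetry or regularity assumption. Jerison's theorem on the first Dirichlet eigenvalue is a special case, and the solution of the moment measure problem is the high temperature limit.
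\end{abstract}

\section{Introduction}

Denote by $\LC$ the class of upper semi-continuous log-concave functions $f=e^{-\phi}$ on $\R^n$ with $0<\int f<\infty$. It contains the indicator function $\mathbf 1_K$ of every convex body $K$, and the Asplund sum on $\LC$ extends Minkowski addition. The classical Minkowski problem asks which measures arise as the first variation of volume \cite{Sch}. For log-concave functions the volume is replaced by $\int f$. By the work of Colesanti-Fragal\`a \cite{CF} and Rotem \cite{Rot1,Rot2}, its first variation consists of a measure on $\R^n$, known as the moment measure, and a measure on $\sphere$. Cordero-Erausquin and Klartag \cite{CK} solved the corresponding Minkowski problem when the second measure vanishes, and Falah and Rotem \cite{FR} solved it for general pairs. Weighted and sectional versions are studied in \cite{BHL,FYZZ,HLXZ}.

A second extension of the classical theory keeps the convex bodies and replaces the volume by a functional of mathematical physics. Brascamp and Lieb \cite{BL} proved Brunn-Minkowski inequalities for the first Dirichlet eigenvalue and for the heat trace. Jerison solved the Minkowski problems for electrostatic capacity \cite{Jer1} and for the first eigenvalue \cite{Jer2}. Uniqueness in the latter problem rests on the equality case of the Brascamp-Lieb inequality, for which see Colesanti \cite{Col} and Wang-Xia \cite{WX}.

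The method of Brascamp and Lieb applies to Schr\"odinger operators with convex potentials, a convex body being an infinitely deep well; see also Borell \cite{Bor2}. It is therefore natural to ask for the Minkowski theorem in the same generality. As far as we know, the only case treated so far is Jerison's. The aim of this paper is to settle the general case. The functionals in question are not integrals of expressions in $f$, and the potential may be infinite outside a convex set, blow up near part of its boundary, and stay bounded near the rest.

For $f=e^{-\phi}\in\LC$, let $\Omega_f$ be the interior of $\{f>0\}$. The operator $H_f=-\Delta+\phi$ on $\Omega_f$, with Dirichlet boundary condition, has eigenvalues $\lambda_1<\lambda_2\le\cdots$ and an orthonormal basis of real eigenfunctions $u_1,u_2,\dots$. Its \emph{free energy} at temperature $T\ge0$ is
\[
\F(f)=-T\log\sum_{k\ge1}e^{-\lambda_k/T}\quad(T>0),\qquad \mathcal F_0(f)=\lambda_1 .
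\]
For $T>0$ put $p_k=e^{-\lambda_k/T}/\sum_ie^{-\lambda_i/T}$. For $T=0$ put $p_1=1$ and $p_k=0$ for $k\ge2$. We define the \emph{Euclidean} and the \emph{spherical spectral area measures} of $f$ as the push-forwards
\begin{equation}\label{def}
\Se(f,\cdot)=(\nabla\phi)_\#\Big(\sum_kp_ku_k^2\,dx\Big),\qquad
\Ss(f,\cdot)=(\mathbf n_f)_\#\Big(\sum_kp_k|\partial_{\mathbf n}u_k|^2\,\HH|_{\partial\Omega_f}\Big).
\end{equation}
Here $\mathbf n_f$ is the Gauss map of $\Omega_f$. Lemma \ref{force} shows that the normal derivatives exist almost everywhere.

Let $\CC$ be the space of continuous functions $\xi$ on $\R^n$ for which $\xi(r\theta)/r$ converges, as $r\to\infty$, to a finite limit $\bar\xi(\theta)$, uniformly in $\theta\in\sphere$. This class of test functions is taken from \cite{FR}. Our first result is the variational formula.

\begin{theorem}\label{var}
Let $T\ge0$, $f=e^{-\phi}\in\LC$ and $\xi\in\CC$. Then
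\[
\frac{d}{dt}\Big|_{t=0}\F\big(e^{-(\phi^*+t\xi)^*}\big)=-\int_{\R^n}\xi\,d\Se(f,\cdot)-\int_{\sphere}\bar\xi\,d\Ss(f,\cdot).
\]
In particular, if $g=e^{-\psi}\in\LC$ has compact support, then
\[
\lim_{t\to0^+}\frac{\F(f\oplus t\cdot g)-\F(f)}{t}=-\int_{\R^n}\psi^*\,d\Se(f,\cdot)-\int_{\sphere}h_{\Omega_g}\,d\Ss(f,\cdot).
\]
\end{theorem}

The star denotes the Legendre transform, $h$ the support function, and $f\oplus t\cdot g=e^{-(\phi^*+t\psi^*)^*}$. The formula combines those of Hellmann-Feynman and Hadamard. It leads to the following question.

\medskip
\noindent\textbf{The spectral Minkowski problem.} \emph{Fix $T\ge0$. For which Borel measures $\mu$ on $\R^n$ and $\nu$ on $\sphere$ is there $f\in\LC$ with $\mu=\Se(f,\cdot)$ and $\nu=\Ss(f,\cdot)$? To what extent is $f$ unique?}
\medskip

In physical terms, one wants to recover a convex trap from the distribution of the force it exerts on a quantum particle. If $T=0$ and $\mu$ has a density $\varrho$, the interior equations are
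\[
-\Delta u+\phi u=\lambda_1u,\qquad \varrho(\nabla\phi)\det\nabla^2\phi=u^2 ,
\]
and $\nu$ prescribes a condition on the free boundary $\partial\Omega_f$.

Call $(\mu,\nu)$ \emph{admissible} if
\begin{itemize}
\item[(M1)] $\mu$ is a probability measure with finite first moment, and $\nu$ is finite, possibly zero;
\item[(M2)] $\int y\,d\mu(y)+\int\theta\,d\nu(\theta)=o$;
\item[(M3)] no proper linear subspace contains the supports of both measures.
\end{itemize}
Two functions are \emph{equivalent} if one is a positive multiple of a translate of the other. Equivalent functions have the same spectral area measures. Each equivalence class in $\LC$ contains exactly one \emph{centered} function, with integral $1$ and barycenter $o$.

\begin{theorem}\label{main}
Let $T\ge0$. There is $f\in\LC$ with $\Se(f,\cdot)=\mu$ and $\Ss(f,\cdot)=\nu$ if and only if $(\mu,\nu)$ is admissible. The solution is unique up to equivalence.
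\end{theorem}

Taking $T=0$ and $\nu=0$, we see that every probability measure with mean zero whose support spans $\R^n$ is the image of the squared ground state under the gradient of a convex potential. Taking $\mu=\delta_o$ forces $\phi$ to be constant on $\Omega_f$, so that $f$ is a multiple of the indicator function of a convex body. For $T=0$ this is Jerison's theorem. For $T=1/s$ and the data $(\delta_o,T\nu)$, Theorems \ref{var} and \ref{main} solve the Minkowski problem for the heat trace.

\begin{corollary}
Let $s>0$, and let $\nu$ be a finite Borel measure on $\sphere$ with barycenter $o$ whose support spans $\R^n$. There is a convex body $K$, unique up to translation, such that for every convex body $L$,
\[
\frac{d}{dt}\Big|_{t=0^+}\log\sum_ke^{-s\lambda_k(K+tL)}=\int_{\sphere}h_L\,d\nu .
\]
\end{corollary}

We also prove a Minkowski inequality with its equality case (Theorem \ref{mink}), and show that the rescaled solutions converge to those of \cite{CK,FR} as $T\to\infty$ (Theorem \ref{limit}).

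The main difficulty is that the interior and boundary terms are not separately stable: under approximation, mass passes from $\Se$ to $\Ss$. We treat the two as parts of one vector measure, the force, which is determined by the eigenfunctions alone (Lemma \ref{force}). This gives weak continuity of the pair. Theorem \ref{var} then follows from the Minkowski inequality, in the way that Aleksandrov's lemma is proved for volume \cite[Section 7.5]{Sch}.

\section{Preliminaries}

We first collect facts on convex functions, for which \cite{RW} is a general reference, and then facts on Schr\"odinger operators, for which see \cite{Sim}.

We write $\ball$ for the closed unit ball, and $\chi_E$ for the function equal to $0$ on $E$ and $+\infty$ elsewhere. A boundary point of a convex set is \emph{regular} if the outer unit normal there is unique. This is the case $\HH$-almost everywhere.

A lower semi-continuous convex function $\phi$ satisfies $e^{-\phi}\in\LC$ exactly when its domain has interior points and $\phi(x)\ge a|x|-b$ for some $a,b>0$. We say that $f_j\to f$ in $\LC$ if $\phi_j\to\phi$ pointwise outside $\partial\Omega_f$. This is the same as epi-convergence \cite[Theorem 7.17]{RW}. In that case:
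\begin{itemize}
\item $\phi_j\to\phi$ locally uniformly in $\Omega_f$;
\item $\nabla\phi_j(x_j)\to\nabla\phi(x)$ whenever $x_j\to x\in\Omega_f$ and the gradients exist;
\item the constants $a,b$ can be chosen independently of $j$ \cite{CLM}.
\end{itemize}
Every sequence of convex functions has an epi-convergent subsequence. Its limit $\phi$ is convex and lower semi-continuous, and $\phi\le\liminf\phi_j$ \cite[Chapter 7]{RW}.

For $f_0,f_1\in\LC$ and $0<t<1$, the Asplund combination $(1-t)\cdot f_0\oplus t\cdot f_1=e^{-\phi_t}\in\LC$ is given by
\[
\phi_t(z)=\min\{(1-t)\phi_0(x_0)+t\phi_1(x_1):z=(1-t)x_0+tx_1\}.
\]
One has $\phi_t^*=(1-t)\phi_0^*+t\phi_1^*$, and the interior of the domain of $\phi_t$ is $(1-t)\Omega_{f_0}+t\Omega_{f_1}$. The Pr\'ekopa-Leindler inequality states that if $F((1-t)x_0+tx_1)\ge F_0(x_0)^{1-t}F_1(x_1)^t$ for all $x_0,x_1$, then $\int F\ge(\int F_0)^{1-t}(\int F_1)^t$. By Dubuc's theorem \cite{Dub}, equality with positive finite integrals forces $F_0$ and $F_1$ to be equivalent up to null sets. The inequality also holds for integrals against a Gaussian measure on a separable Banach space \cite{Bor1}.

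If $g=e^{-\psi}\in\LC$ has compact support, then $\psi^*$ is Lipschitz and belongs to $\CC$, with $\overline{\psi^*}=h_{\Omega_g}$. The next lemma is the functional form of a standard property of Wulff shapes; compare \cite{FR}.

\begin{lemma}\label{wulff}
Let $f=e^{-\phi}\in\LC$, $\xi\in\CC$, $\phi_t=(\phi^*+t\xi)^*$ and $f_t=e^{-\phi_t}$. Then $f_t\in\LC$ for small $|t|$, and $f_t\to f$ as $t\to0$. Moreover,
\[
\phi_t^*\le\phi^*+t\xi,\qquad h_{\Omega_{f_t}}\le h_{\Omega_f}+t\bar\xi .
\]
The first inequality is an equality at every gradient of $\phi_t$. The second is an equality at the normal of every regular boundary point of $\Omega_{f_t}$.
\end{lemma}

\begin{proof}
Translating $f$ translates $f_t$, so assume $o\in\Omega_f$. Then $\phi^*$ grows at least linearly, and $|\xi|\le C(\phi^*+C)$ for some $C$. For $\varepsilon=C|t|<1$ this gives
\[
(1+\varepsilon)\phi\Big(\frac{x}{1+\varepsilon}\Big)-C\varepsilon\le\phi_t(x)\le(1-\varepsilon)\phi\Big(\frac{x}{1-\varepsilon}\Big)+C\varepsilon ,
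\]
which proves the first assertion.

Put $\Phi=\phi^*+t\xi$ and $\eta=h_{\Omega_f}+t\bar\xi$. Both are lower semi-continuous, and $\phi_t^*=\Phi^{**}\le\Phi$. For $x\in\Omega_{f_t}$, the function $\langle x,y\rangle-\Phi(y)$ tends to $-\infty$ as $|y|\to\infty$, so it attains its maximum $\phi_t(x)$ at some $y$. This $y$ is a subgradient of $\phi_t$ at $x$, and $\Phi(y)=\phi_t^*(y)$. If $\phi_t$ is differentiable at $x$, then $y=\nabla\phi_t(x)$.

Dividing $r\langle x,\theta\rangle-\phi_t(x)\le\Phi(r\theta)$ by $r$ and letting $r\to\infty$ gives $h_{\Omega_{f_t}}\le\eta$. On the other hand, $\liminf\Phi(r_i\theta_i)/r_i\ge\eta(\theta)$ whenever $r_i\to\infty$ and $\theta_i\to\theta$. Hence $\phi_t$ is finite on the open set $\{x:\langle x,\theta\rangle<\eta(\theta)\text{ for all }\theta\}$. So for each $x\in\partial\Omega_{f_t}$ there is $\theta$ with $\langle x,\theta\rangle\ge\eta(\theta)\ge h_{\Omega_{f_t}}(\theta)$. This $\theta$ is a normal at $x$, and equality holds throughout.
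\end{proof}

The operator $H_f$ is defined by the closed quadratic form
\[
Q_f(v)=\int_{\R^n}\big(|\nabla v|^2+\phi v^2\big)\,dx
\]
on those $v\in H^1(\R^n)$ for which it is finite. Such $v$ vanish almost everywhere outside $\Omega_f$. The space $C_c^\infty(\Omega_f)$ is a form core. Indeed, if $o\in\Omega_f$ and $v$ has compact support, then $v(\cdot/s)$ has compact support in $\Omega_f$ for $s<1$. It converges to $v$ in the form norm as $s\to1$, because $\phi(sx)\le s\phi(x)+(1-s)\phi(o)$. Since $\phi$ is locally Lipschitz in $\Omega_f$, the eigenfunctions belong to $W^{3,q}_{\rm loc}(\Omega_f)$ for every $q<\infty$, and so to $C^2(\Omega_f)$. The first eigenvalue is simple, and we take $u_1>0$.

Let $(B_r)_{0\le r\le1}$ be the Brownian bridge from $o$ to $o$ for the generator $\Delta$. By the Feynman-Kac formula, applied on an exhaustion of $\Omega_f$ by bounded convex domains, $e^{-sH_f}$ has the kernel
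\begin{equation}\label{FK}
k_s^f(x,y)=\frac{e^{-|x-y|^2/4s}}{(4\pi s)^{n/2}}\;\mathbb E\Big[\mathbf 1_{\{\omega\subset\Omega_f\}}\,e^{-s\int_0^1\phi(\omega_r)\,dr}\Big],\qquad\omega_r=(1-r)x+ry+\sqrt s\,B_r .
\end{equation}
This kernel is symmetric and satisfies the semigroup identity at every point. Jensen's inequality in the variable $r$ gives the Golden-Thompson-Symanzik bound
\begin{equation}\label{GTS}
\sum_ke^{-s\lambda_k}=\iint(k^f_{s/2})^2\,dx\,dy=\int k^f_s(x,x)\,dx\le(4\pi s)^{-n/2}\int e^{-s\phi}\,dx .
\end{equation}

Suppose $\Omega_f\neq\R^n$, and let $d(x)$ be the distance from $x$ to the complement of $\Omega_f$. Every eigenfunction $u$ satisfies
\begin{equation}\label{linear}
|u|\le Cd
\end{equation}
with a constant depending on $u$. To see this, reflect $x\in\Omega_f$ in a nearest supporting hyperplane to a point $x'$. By \eqref{FK}, $k_1^f(x,\cdot)$ is at most $e^{-\min\phi}$ times the Dirichlet heat kernel of the supporting half-space. That kernel is the difference of two Gaussians centered at $x$ and $x'$, so its $L^2$ norm is at most $C|x-x'|$. Now use $u=e^{\lambda}e^{-H_f}u$ and the Cauchy-Schwarz inequality.

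\section{The free energy of log-concave functions}

From now on $T\ge0$ is fixed. By \eqref{GTS}, $\F$ is finite on $\LC$. It is translation invariant, and $\F(e^{-c}f)=\F(f)+c$. By the min-max principle, $f\le g$ implies $\F(f)\ge\F(g)$.

If $f=e^{-\phi}$ and $g=e^{-\phi-W}$ belong to $\LC$, with $W$ bounded, then
\begin{equation}\label{PB}
\F(g)\le\F(f)+\int W\sum_kp_ku_k^2\,dx ,
\end{equation}
where $p_k,u_k$ refer to $f$. For $T=0$ this is the Rayleigh principle. For $T>0$ it is the Peierls-Bogoliubov inequality: the trace of $e^{-H_g/T}$ is at least $\sum_ke^{-Q_g(u_k)/T}$, and one applies Jensen's inequality with the weights $p_k$.

\begin{lemma}\label{spec}
Let $f_j\to f$ in $\LC$. Then $\lambda_k(f_j)\to\lambda_k(f)$ for each $k$, and $\F(f_j)\to\F(f)$. Along a subsequence, the eigenfunctions $u_{j,k}$ of $H_{f_j}$ converge in $H^1(\R^n)$, for each $k$, to the members $u_k$ of an orthonormal eigenbasis of $H_f$. The series $\sum_kp_k(f_j)(1+|\lambda_k(f_j)|)$ converges uniformly in $j$.
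\end{lemma}

\begin{proof}
Adding a constant, assume $\phi_j\ge a|x|$. The min-max principle on the core $C_c^\infty(\Omega_f)$ gives $\limsup\lambda_k(f_j)\le\lambda_k(f)$. So $\int(|\nabla u_{j,k}|^2+|x|u_{j,k}^2)$ is bounded in $j$. Along a diagonal subsequence, $\lambda_k(f_j)\to\ell_k\le\lambda_k(f)$, and $u_{j,k}\to u_k$ in $L^2$, almost everywhere, and weakly in $H^1$.

By Fatou's lemma, $Q_f(u_k)<\infty$. Passing to the limit in the eigenvalue equation against the core shows that $H_fu_k=\ell_ku_k$. The $u_k$ are orthonormal and $\ell_k$ is nondecreasing, so $\ell_k\ge\lambda_k(f)$. Thus $\ell_k=\lambda_k(f)$, and the $u_k$ form a basis. The two terms of $Q_{f_j}(u_{j,k})$ are lower semi-continuous and their sum converges to $Q_f(u_k)$. Hence each term converges, and $u_{j,k}\to u_k$ in $H^1$.

Finally, $\lambda_k(f_j)\ge\lambda_k(e^{-a|x|})$. For $T>0$, the uniform convergence of the series follows from this and from \eqref{GTS} with $s=1/(2T)$. It implies $\F(f_j)\to\F(f)$.
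\end{proof}

The next two results refine theorems of Brascamp and Lieb \cite[Section 6]{BL}. We recall their starting point. If $f_t=(1-t)\cdot f_0\oplus t\cdot f_1$, then
\begin{equation}\label{kernel}
k_s^{f_t}\big((1-t)z_0+tz_1\big)\ge k_s^{f_0}(z_0)^{1-t}\,k_s^{f_1}(z_1)^t\qquad(z_0,z_1\in\R^{2n}).
\end{equation}
Indeed, the Gaussian factor in \eqref{FK} is log-concave, and $\omega$ is linear in $(x,y,B)$, so the Pr\'ekopa-Leindler inequality for the law of $B$ applies.

\begin{lemma}\label{strict}
Let $f\in\LC$ and $w=-\log u_1$. Then $u_1\in\LC$, the Hessian $\nabla^2w$ is positive definite in $\Omega_f$, and $\nabla w:\Omega_f\to\R^n$ is a diffeomorphism.
\end{lemma}

\begin{proof}
By \eqref{kernel} with $f_0=f_1$, the kernel $k_s^f$ is log-concave. As $s\to\infty$, $e^{s\lambda_1}k_s^f\to u_1\otimes u_1$ in $L^2$, so $u_1$ is log-concave. By \eqref{linear} it is continuous on $\R^n$. Thus $u_1\in\LC$. In $\Omega_f$ we have
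\begin{equation}\label{HJ}
\Delta w-|\nabla w|^2=\lambda_1-\phi .
\end{equation}
Fix a unit vector $e$, and let $\eta=\partial_e^2w\ge0$. Differentiate \eqref{HJ} twice in the sense of distributions. Since $\phi$ is convex and $|\nabla^2w\,e|^2\le\eta\,\Delta w$, we obtain
\[
\Delta\eta-2\langle\nabla w,\nabla\eta\rangle-2(\Delta w)\eta\le0 .
\]
Here $\eta$ is continuous and belongs to $H^1_{\rm loc}$, and the coefficients are locally bounded. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, either $\eta>0$ everywhere or $\eta\equiv0$. The second case is impossible, because $w\to\infty$ at both ends of every chord of $\Omega_f$.

It remains to show that $\nabla w$ is onto. Testing the eigenvalue equation with $e^{2\vartheta}u_1$, where $\vartheta=\min\{R|x|,M\}$, gives $\int(\phi-\lambda_1-R^2)e^{2\vartheta}u_1^2\le0$. Since $\phi\to\infty$ at infinity, letting $M\to\infty$ shows that $e^{R|x|}u_1\in L^2$ for every $R$. Hence $w-\langle p,\cdot\rangle$ is coercive for every $p\in\R^n$, and attains its minimum in $\Omega_f$.
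\end{proof}

The inequality below is known \cite{BL,Bor2}. What we need is its equality case. At $T=0$ we adapt Colesanti's argument for convex bodies \cite{Col}.

\begin{proposition}\label{BM}
Let $f_0,f_1\in\LC$, $0<t<1$ and $f_t=(1-t)\cdot f_0\oplus t\cdot f_1$. Then
\[
\F(f_t)\le(1-t)\F(f_0)+t\F(f_1),
\]
with equality if and only if $f_0$ and $f_1$ are equivalent.
\end{proposition}

\begin{proof}
Equivalent functions clearly give equality.

Let $T>0$ and $s=1/(2T)$. By \eqref{GTS}, $e^{-\F(f)/T}=\iint(k_s^f)^2$. So the inequality follows from \eqref{kernel} and the Pr\'ekopa-Leindler inequality in $\R^{2n}$. If equality holds, Dubuc's theorem gives $k_s^{f_1}(x,y)=c\,k_s^{f_0}(x-z,y-z')$ almost everywhere. Both kernels are symmetric, so comparing barycenters gives $z=z'$. After a translation, $\Omega_{f_0}=\Omega_{f_1}$ and $e^{-sH_{f_1}}=c\,e^{-sH_{f_0}}$. Thus $H_{f_1}-H_{f_0}$ is a constant, and so is $\phi_1-\phi_0$.

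Let $T=0$, and assume $\phi_0,\phi_1\ge0$. Let $e^{-w_0}$ and $e^{-w_1}$ be the two ground states, and let $v=e^{-w}$ be their Asplund combination with parameter $t$. The set $\{v>0\}$ is $\Omega_{f_t}$. By Lemma \ref{strict}, each $w_i^*$ is of class $C^2$ on $\R^n$, with positive definite Hessian $R_i$. Hence $w\in C^2(\Omega_{f_t})$. Each $z\in\Omega_{f_t}$ equals $(1-t)x_0+tx_1$, where $x_i=\nabla w_i^*(p)$ and $p=\nabla w(z)$, and
\[
\Delta w(z)=\tr\big((1-t)R_0(p)+tR_1(p)\big)^{-1}=(1-t)\Delta w_0(x_0)+t\Delta w_1(x_1)-\delta(z).
\]
The function $R\mapsto\tr R^{-1}$ is strictly convex. So the continuous function $\delta$ is nonnegative, and vanishes only where $R_0(p)=R_1(p)$. Put $\bar\lambda=(1-t)\lambda_1(f_0)+t\lambda_1(f_1)$. From \eqref{HJ} and $\phi_t(z)\le(1-t)\phi_0(x_0)+t\phi_1(x_1)$ we get
\[
-\Delta v+\phi_tv\le(\bar\lambda-\delta)v\quad\text{in }\Omega_{f_t}.
\]
Multiply by $v_\varepsilon=(v-\varepsilon)_+$, which has compact support in $\Omega_{f_t}$. This gives
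\[
\lambda_1(f_t)\int v_\varepsilon^2\le Q_{f_t}(v_\varepsilon)\le\int(\bar\lambda-\delta)vv_\varepsilon .
\]
As $\varepsilon\to0$ we obtain $(\bar\lambda-\lambda_1(f_t))\int v^2\ge\int\delta v^2\ge0$. If $\lambda_1(f_t)=\bar\lambda$, then $R_0\equiv R_1$. So $w_1^*-w_0^*$ is affine, and the ground states are equivalent. By \eqref{HJ}, so are $f_0$ and $f_1$.
\end{proof}

\section{The spectral area measures for log-concave functions}

In this section we prove Theorem \ref{var}. We begin with the boundary term in \eqref{def}.

For $u\in H^1_{\rm loc}(\R^n)$, define a vector-valued distribution by
\[
\mathbf F_u(Y)=\int_{\R^n}\Big(2\langle DY\,\nabla u,\nabla u\rangle-\tfrac12u^2\,\Delta\dv Y\Big)dx,\qquad Y\in C_c^\infty(\R^n,\R^n).
\]
The potential does not appear in this expression. The next lemma is a Rellich identity valid for every convex potential.

\begin{lemma}\label{force}
Let $f=e^{-\phi}\in\LC$, and let $u$ be an eigenfunction of $H_f$. For $\HH$-almost every $x\in\partial\Omega_f$ there is a number $|\partial_{\mathbf n}u|(x)\ge0$ such that
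\[
r^{-1}|u(x+ry)|\to|\partial_{\mathbf n}u|(x)\,\langle-\mathbf n_f(x),y\rangle_+\quad\text{in }L^2_{\rm loc}(dy)\text{ as }r\to0^+ .
\]
The distribution $\mathbf F_u$ is the vector-valued Radon measure
\begin{equation}\label{rellich}
\mathbf F_u=u^2\,\nabla\phi\,dx|_{\Omega_f}+|\partial_{\mathbf n}u|^2\,\mathbf n_f\,\HH|_{\partial\Omega_f}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_f$, and let $\lambda$ be the eigenvalue. Assume $\phi\ge0$ and $o\in\Omega$. For $Y$ supported in $\Omega$, multiply $\Delta u=(\phi-\lambda)u$ by $2\langle Y,\nabla u\rangle+u\dv Y$ and integrate by parts. The result is
\begin{equation}\label{inner}
\mathbf F_u(Y)=\int u^2\langle\nabla\phi,Y\rangle\,dx .
\end{equation}
This settles the case $\Omega=\R^n$. Assume $\Omega\ne\R^n$.

\emph{Step 1: two estimates.} Test the equation with $\eta^2u$, where $\eta$ is a cutoff function. By \eqref{linear},
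\begin{equation}\label{cacc}
\int_{x+r\ball}\big(|\nabla u|^2+r^{-2}u^2\big)\le Cr^n\qquad(x\in\partial\Omega,\ 0<r\le1).
\end{equation}
Next test it with $\eta u/\sqrt{u^2+\varepsilon}$, where $0\le\eta\in C_c^\infty(\R^n)$, and let $\varepsilon\to0$. This gives $\int\eta\phi|u|\le\lambda\int\eta|u|+\int|\nabla u||\nabla\eta|$. So $\phi u\in L^1_{\rm loc}(\R^n)$.

\emph{Step 2: $\mathbf F_u$ is a measure.} Choose smooth functions $0\le\sigma_\varepsilon\le1$ that vanish where $d\le\varepsilon$, equal $1$ where $d\ge3\varepsilon$, and satisfy $|D^i\sigma_\varepsilon|\le C\varepsilon^{-i}$ for $i\le3$. Let $\{x_i\}$ be a maximal $\varepsilon$-separated subset of $\partial\Omega$. The balls $x_i+4\varepsilon\ball$ cover $\{0<d<3\varepsilon\}$. By \eqref{cacc},
\[
\big|\mathbf F_u\big((1-\sigma_\varepsilon)Y\big)\big|\le C\sum_i\varepsilon^{n-1}\big(|Y(x_i)|+\varepsilon\|Y\|_{C^3}\big),
\]
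where the sum runs over the balls that meet the support of $Y$. The surface $\partial\Omega$ is locally a Lipschitz graph. So on bounded sets, the disjoint open balls of radius $\varepsilon/2$ about the $x_i$ meet it in measure at least $c\,\varepsilon^{n-1}$. Hence, for $Y$ supported in $R\ball$,
\begin{equation}\label{layer}
\limsup_{\varepsilon\to0}\big|\mathbf F_u\big((1-\sigma_\varepsilon)Y\big)\big|\le C_R\int_{\partial\Omega}|Y|\,d\HH .
\end{equation}
Since $\phi$ is bounded on some ball $r_0\ball$, convexity gives $\langle x,\nabla\phi(x)\rangle\ge r_0|\nabla\phi(x)|-C$. Take $Y=\eta(x)x$ with $\eta\ge0$, apply \eqref{inner} to $\sigma_\varepsilon Y$, and use \eqref{layer} and Fatou's lemma. We find that $u^2|\nabla\phi|\mathbf 1_\Omega\in L^1_{\rm loc}(\R^n)$. For general $Y$, \eqref{inner} and \eqref{layer} now show that
\[
\mathbf F_u=u^2\nabla\phi\,dx|_\Omega+\mathbf b\,\HH|_{\partial\Omega}
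\]
for some locally bounded vector field $\mathbf b$.

\emph{Step 3: identification of $\mathbf b$.} Almost every $x\in\partial\Omega$ is a regular point and a Lebesgue point of $\mathbf b$, and satisfies
\begin{equation}\label{dens}
r^{1-n}\int_{\Omega\cap(x+r\ball)}\big(|\phi-\lambda||u|+u^2|\nabla\phi|\big)\to0\quad\text{as }r\to0 .
\end{equation}
The last property holds for any locally integrable integrand \cite[Theorem 2.10]{EG}. Fix such an $x$, and put $\mathbf n=\mathbf n_f(x)$ and $v_r(y)=u(x+ry)/r$.

By \eqref{linear} and \eqref{cacc}, $|v_r|\le C\langle-\mathbf n,y\rangle_+$ and $v_r$ is bounded in $H^1_{\rm loc}$. Let $v$ be a limit in $L^2_{\rm loc}$ along a sequence $r\to0$. By \eqref{dens}, $v$ is harmonic in $\{\langle\mathbf n,y\rangle<0\}$. Reflection and Liouville's theorem give $v=c\,\langle-\mathbf n,y\rangle_+$ for some $c\in\R$. For $\eta\in C_c^\infty(\R^n)$, the eigenvalue equation and \eqref{dens} give
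\[
\int\eta|\nabla v_r|^2=\frac12\int v_r^2\,\Delta\eta+o(1)\longrightarrow\frac12\int v^2\,\Delta\eta=\int\eta|\nabla v|^2 .
\]
So $v_r\to v$ strongly in $H^1_{\rm loc}$, and
\[
r^{1-n}\,\mathbf F_u\big(Y((\cdot-x)/r)\big)=\mathbf F_{v_r}(Y)\longrightarrow\mathbf F_v(Y)=c^2\int_{\mathbf n^\perp}\langle Y,\mathbf n\rangle\,d\HH .
\]
By Step 2 and the choice of $x$, the left side also tends to $\int_{\mathbf n^\perp}\langle Y,\mathbf b(x)\rangle\,d\HH$. Therefore $\mathbf b(x)=c^2\mathbf n$. In particular $|c|$ does not depend on the sequence, and the lemma follows.
\end{proof}

The sum of $\mathbf F_u$ over an orthonormal basis of an eigenspace does not depend on the basis. So the measures \eqref{def} are well defined.

It is convenient to join the two parts of \eqref{rellich}. Let $S^n_+=\{(\theta,\tau)\in\R^n\times[0,\infty):|\theta|^2+\tau^2=1\}$. Put
\[
N_f(x)=\frac{(\nabla\phi(x),1)}{\sqrt{1+|\nabla\phi(x)|^2}}\quad\text{or}\quad N_f(x)=(\mathbf n_f(x),0),
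\]
according as $x$ is a differentiability point of $\phi$ in $\Omega_f$ or a regular point of $\partial\Omega_f$. For a normalized eigenfunction $u$, let $m_u$ be the measure on $\R^n\times S^n_+$ obtained by pushing forward
\[
u^2\sqrt{1+|\nabla\phi|^2}\,dx|_{\Omega_f}+|\partial_{\mathbf n}u|^2\,\HH|_{\partial\Omega_f}
\]
under $x\mapsto(x,N_f(x))$. The $x$-marginals of $\theta\,m_u$ and $\tau\,m_u$ are $\mathbf F_u$ and $u^2dx$.

Suppose $\phi\ge-b$. By convexity, $(\theta,\tau)=N_f(x)$ satisfies
\begin{equation}\label{normal}
\langle\theta,y-x\rangle\le\tau(\phi(y)+b)\qquad(y\in\Omega_f).
\end{equation}
If moreover $r_0\ball\subset\Omega_f$ and $\phi\le b$ on $r_0\ball$, then on the support of $m_u$,
\begin{equation}\label{weight}
G(x,\theta,\tau):=\langle x,\theta\rangle+(2b+r_0)\tau\ge r_0(|\theta|+\tau)\ge r_0 .
\end{equation}
Apply $\mathbf F_u$ to $\eta(x/R)x$, where $\eta$ is a radially decreasing cutoff function equal to $1$ near $o$, and let $R\to\infty$. Monotone convergence gives the virial identity
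\begin{equation}\label{virial}
\int G\,dm_u=2\int|\nabla u|^2\,dx+2b+r_0 .
\end{equation}
In particular, the mass of $m_u$ is at most $C(1+|\lambda|)$, where $C$ depends only on $b$ and $r_0$.

For $\xi\in\CC$ and $g=e^{-\psi}\in\LC$ we write
\[
\langle\xi\rangle_f=\int\xi\,d\Se(f,\cdot)+\int\bar\xi\,d\Ss(f,\cdot),\qquad
M(f,g)=\int\psi^*\,d\Se(f,\cdot)+\int h_{\Omega_g}\,d\Ss(f,\cdot).
\]
The integrands in $M(f,g)$ are bounded below by affine functions, and the value $+\infty$ is allowed.

\begin{proposition}\label{nec}
For every $f\in\LC$, the pair $(\Se(f,\cdot),\Ss(f,\cdot))$ is admissible, and
\begin{equation}\label{self}
M(f,f)=\sum_kp_k\Big(3\int|\nabla u_k|^2\,dx-\lambda_k\Big)\in\R .
\end{equation}
\end{proposition}

\begin{proof}
Translate so that $o\in\Omega_f$. The bound on the mass of $m_{u_k}$ gives (M1). Applying $\mathbf F_{u_k}$ to $\eta(x/R)e$, with $e$ a unit vector and $R\to\infty$, gives (M2). If both measures were concentrated on $e^\perp$, then $\mathbf F_{u_1}$ would vanish on $\eta(x/R)\langle x,e\rangle e$. In the limit $\int(\partial_eu_1)^2=0$, which is absurd. This proves (M3).

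By (M2), $M(f,f)$ is not changed by the translation. We have $\phi^*(\nabla\phi)=\langle x,\nabla\phi\rangle-\phi$ and $h_{\Omega_f}(\mathbf n_f)=\langle x,\mathbf n_f\rangle$. So by \eqref{virial}, the contribution of $u_k$ to $M(f,f)$ is $p_k(2\int|\nabla u_k|^2-\int\phi u_k^2)$. This is \eqref{self}.
\end{proof}

\begin{lemma}\label{cont}
If $f_j\to f$ in $\LC$, then $\langle\xi\rangle_{f_j}\to\langle\xi\rangle_f$ for every $\xi\in\CC$, and $M(f_j,f_j)\to M(f,f)$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. The second claim follows from \eqref{self} and Lemma \ref{spec}. For the first, translate so that \eqref{normal} and \eqref{weight} hold with the same $b$ and $r_0$ for $f$ and all late $f_j$. The function $\hat\xi(\theta,\tau)=\tau\xi(\theta/\tau)$ extends continuously to $S^n_+$, with $\hat\xi(\theta,0)=\bar\xi(\theta)$, and $\langle\xi\rangle_f=\sum_kp_k\int\hat\xi\,dm_{u_k}$. By Lemma \ref{spec} and the mass bound, the tails of these series are uniformly small. So we may fix $k$, write $u=u_k$ and $m_j=m_{u_{j,k}}$, and assume $u_{j,k}\to u$ in $H^1$. We must show that $m_j\to m_u$ weakly.

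Let $m$ be a vague limit of a subsequence of $m_j$. Since $\mathbf F_{u_{j,k}}\to\mathbf F_u$ as distributions, the vector measures $(\theta,\tau)\,m$ and $(\theta,\tau)\,m_u$ have the same $x$-marginal. Hence so do $Gm$ and $Gm_u$. Inequalities \eqref{normal} and \eqref{weight} pass to the limit and hold on the support of $m$. By \eqref{weight}, the $x$-marginal of $m$ is absolutely continuous with respect to that of $m_u$. Thus $N_f(x)$ is defined for $m$-almost every $(x,\theta,\tau)$.

We claim that $(\theta,\tau)=N_f(x)$ for $m$-almost every point. For $x\in\Omega_f$ this follows from the convergence of gradients. Over $\partial\Omega_f$ we have $\tau=0$ almost everywhere, because $u^2dx$ gives no mass to $\partial\Omega_f$. Then \eqref{normal} says that $\theta$ is an outer unit normal at the regular point $x$. This proves the claim. Since $|N_f|=1$, the equality of the vector marginals now gives $m=m_u$.

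Finally, \eqref{virial} shows that $\int G\,dm_j\to\int G\,dm_u$. So the positive measures $Gm_j$ lose no mass at infinity. By \eqref{weight}, neither do the $m_j$.
\end{proof}

We can now prove the Minkowski inequality.

\begin{theorem}\label{mink}
For all $f,g\in\LC$,
\begin{equation}\label{minkineq}
\F(g)+M(f,g)\ge\F(f)+M(f,f),
\end{equation}
with equality if and only if $f$ and $g$ are equivalent.
\end{theorem}

\begin{proof}
Write $f=e^{-\phi}$ and $g=e^{-\psi}$. Assume first that $g$ has compact support, and that $\phi^*=\Phi+\chi_{R\ball}$ with $\Phi$ finite and convex. Choose a bounded continuous function $\xi$ equal to $\psi^*-\Phi$ on $R\ball$. For $t\in\R$ put $\phi_t=(\phi^*+t\xi)^*$ and $\alpha(t)=\F(e^{-\phi_t})$.

Since $\phi_t^*\le\phi^*+t\xi$, the function $e^{-\phi_{(1-s)t_0+st_1}}$ dominates $(1-s)\cdot e^{-\phi_{t_0}}\oplus s\cdot e^{-\phi_{t_1}}$. By monotonicity and Proposition \ref{BM}, $\alpha$ is convex. We have $|\phi_t-\phi|\le|t|\sup|\xi|$. Where $\phi$ is differentiable, $\nabla\phi(x)$ is the only maximizer of $\langle x,\cdot\rangle-\Phi$ on $R\ball$, so that $\partial_t\phi_t(x)|_{t=0}=-\xi(\nabla\phi(x))$. By \eqref{PB} and dominated convergence,
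\[
\alpha(t)\le\alpha(0)-t\langle\xi\rangle_f+o(|t|)\qquad(t\to0).
\]
As $\alpha$ is convex, it follows that $\alpha'(0)=-\langle\xi\rangle_f$ and $\alpha(1)\ge\alpha(0)-\langle\xi\rangle_f$. Now $\phi_1=(\psi^*+\chi_{R\ball})^*\le\psi$, so $\alpha(1)\le\F(g)$. Also $\Omega_f=\R^n$ and $|\nabla\phi|\le R$, so $\langle\xi\rangle_f=M(f,g)-M(f,f)$. This proves \eqref{minkineq} in the present case.

For general $f$ and large $j$, define $f_j=e^{-\phi_j}$ by $\phi_j^*=(\phi+\chi_{j\ball})^*+\chi_{j\ball}$, that is,
\[
\phi_j(x)=\min_{|z|\le j}\big(\phi(z)+j|x-z|\big).
\]
These functions are of the form just treated, and $f_j\to f$. Since $\psi^*\in\CC$, Lemmas \ref{spec} and \ref{cont} give \eqref{minkineq} for $f$. For general $g$, apply this to $g\mathbf 1_{j\ball}\to g$ and use $M(f,g\mathbf 1_{j\ball})\le M(f,g)$.

If equality holds, then $f$ and $g$ both minimize $\F+M(f,\cdot)$. The functional $M(f,\cdot)$ is affine along Asplund combinations. So equality holds in Proposition \ref{BM}, and $f,g$ are equivalent. The converse follows from (M1) and (M2).
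\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
Let $f_t$ be as in Lemma \ref{wulff}. That lemma gives
\[
M(f,f_t)\le M(f,f)+t\langle\xi\rangle_f,\qquad M(f_t,f)=M(f_t,f_t)-t\langle\xi\rangle_{f_t}.
\]
Applying Theorem \ref{mink} to the pairs $(f,f_t)$ and $(f_t,f)$, we obtain
\[
-t\langle\xi\rangle_f\le\F(f_t)-\F(f)\le-t\langle\xi\rangle_{f_t}.
\]
By Lemma \ref{cont}, $\langle\xi\rangle_{f_t}\to\langle\xi\rangle_f$ as $t\to0$. This proves the first formula. The second is the case $\xi=\psi^*$.
\end{proof}

\section{The spectral Minkowski problem for log-concave functions}

Throughout this section $(\mu,\nu)$ is an admissible pair. For $f=e^{-\phi}\in\LC$ put
\[
\Lambda(f)=\int_{\R^n}\phi^*\,d\mu+\int_{\sphere}h_{\Omega_f}\,d\nu ,
\]
and consider the optimization problem
\begin{equation}\label{opt}
\inf\{J(f):f\in\LC\},\qquad J=\F+\Lambda .
\end{equation}
By (M1) and (M2), $J$ is constant on equivalence classes, and $J(\mathbf 1_{\ball})<\infty$. So we may work with \emph{normalized} functions, those with $\min\phi=\phi(o)=0$. By (M2) and (M3),
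\[
\zeta=\min_{e\in\sphere}\Big(\int\langle e,y\rangle_+\,d\mu(y)+\int\langle e,\theta\rangle_+\,d\nu(\theta)\Big)>0 .
\]
As in \cite[Section 5]{FYZZ}, this constant controls the size of $f$ directly, and no Santal\'o inequality is needed.

\begin{lemma}\label{exist}
The infimum in \eqref{opt} is finite and attained.
\end{lemma}

\begin{proof}
Let $f$ be normalized, so that $\phi^*\ge0$ and $h_{\Omega_f}\ge0$. If $\phi(x)<\infty$, then $\phi^*(y)\ge\langle x,y\rangle_+-\phi(x)$ and $h_{\Omega_f}(\theta)\ge\langle x,\theta\rangle_+$. Integration gives
\begin{equation}\label{cone}
\phi(x)\ge\big(\zeta|x|-\Lambda(f)\big)_+ .
\end{equation}
For $T>0$, it follows from \eqref{GTS} and \eqref{cone} that
\[
\sum_ke^{-\lambda_k/T}\le e^{-\lambda_1/2T}\sum_ke^{-\lambda_k/2T}\le Ce^{-\lambda_1/2T}(1+\Lambda(f))^n .
\]
Hence, for every $T\ge0$ and every normalized $f$ with $\Lambda(f)<\infty$,
\[
J(f)\ge\tfrac12\lambda_1(f)+\Lambda(f)-nT\log(1+\Lambda(f))-C .
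\]
So the infimum is finite, and $\lambda_1(f_j)$ and $\Lambda(f_j)$ are bounded along a normalized minimizing sequence $f_j$.

Pass to a subsequence for which $\phi_j$ epi-converges to some $\phi$. By \eqref{cone}, $\phi\ge\zeta|x|-C$. As in Lemma \ref{spec}, a subsequence of the ground states converges in $L^2$ and almost everywhere to a function $u$ of norm $1$. By Fatou's lemma, $\int\phi u^2<\infty$. So the domain of $\phi$ has positive measure, and $f=e^{-\phi}\in\LC$.

By Lemma \ref{spec}, $\F(f_j)\to\F(f)$. The convergence $\phi_j\to\phi$ in $\Omega_f$ implies $\liminf\phi_j^*\ge\phi^*$ and $\liminf h_{\Omega_{f_j}}\ge h_{\Omega_f}$. Fatou's lemma gives $\Lambda(f)\le\liminf\Lambda(f_j)$, so $f$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{nec}. For sufficiency, let $f$ be the minimizer from Lemma \ref{exist}. Let $\xi\in\CC$, and let $f_t$ be as in Lemma \ref{wulff}. For small $|t|$,
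\[
0\le J(f_t)-J(f)\le\F(f_t)-\F(f)+t\Big(\int\xi\,d\mu+\int\bar\xi\,d\nu\Big).
\]
The right side vanishes at $t=0$, and by Theorem \ref{var} it is differentiable there. Its derivative is therefore zero:
\[
\int\xi\,d\Se(f,\cdot)+\int\bar\xi\,d\Ss(f,\cdot)=\int\xi\,d\mu+\int\bar\xi\,d\nu .
\]
Compactly supported $\xi$ give $\Se(f,\cdot)=\mu$. Positively homogeneous $\xi$ then give $\Ss(f,\cdot)=\nu$.

If $g$ is any solution, then $M(g,\cdot)=\Lambda$. By Theorem \ref{mink}, the minimizers of $J$ are exactly the functions equivalent to $g$. Hence $f$ and $g$ are equivalent.
\end{proof}

We end with the high temperature limit. By \cite{FR}, there is a unique centered $f_\infty=e^{-\phi_\infty}\in\LC$ with
\[
(\nabla\phi_\infty)_\#(f_\infty\,dx)=\mu,\qquad(\mathbf n_{f_\infty})_\#\big(f_\infty\,\HH|_{\partial\Omega_{f_\infty}}\big)=\nu .
\]
For $\nu=0$ this is the solution of the moment measure problem \cite{CK}. For $\mu=\delta_o$ it gives the solution of the classical Minkowski problem, up to a dilation. The functional Minkowski inequality of \cite{CF}, combined with the first variation formula of \cite{Rot2}, says that $f_\infty$ minimizes
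\[
J_\infty(f)=-\log\int f\,dx+\Lambda(f)
\]
on $\LC$. By Dubuc's theorem, every minimizer is equivalent to $f_\infty$.

\begin{theorem}\label{limit}
For $T>0$, let $\mu_T$ be the image of $\mu$ under $y\mapsto Ty$. Let $f_T$ be the centered function whose power $(f_T)^T$ solves the spectral Minkowski problem at temperature $T$ with data $(\mu_T,T\nu)$. Then $f_T\to f_\infty$ as $T\to\infty$.
\end{theorem}

\begin{proof}
For $f=e^{-\phi}\in\LC$ put
\[
Z_T(f)=\int\mathbb E\Big[\mathbf 1_{\{x+B/\sqrt T\subset\Omega_f\}}\,e^{-\int_0^1\phi(x+B_r/\sqrt T)\,dr}\Big]dx .
\]
By \eqref{FK} and \eqref{GTS}, $\F(f^T)=-T\log Z_T(f)+c_T$ with $c_T$ independent of $f$, and $Z_T(f)\le\int f$. By Fatou's lemma, $Z_T(f)\to\int f$ as $T\to\infty$. Since $(T\phi)^*(Ty)=T\phi^*(y)$, Theorem \ref{mink} shows that $f_T$ minimizes $-\log Z_T+\Lambda$. Therefore
\[
J_\infty(f_T)\le-\log Z_T(f_T)+\Lambda(f_T)\le-\log Z_T(f_\infty)+\Lambda(f_\infty)\longrightarrow\min J_\infty .
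\]

Let $T_j\to\infty$, and let $g_j$ be a normalized function equivalent to $f_{T_j}$. By \eqref{cone}, $J_\infty(g_j)\ge\Lambda(g_j)-n\log(1+\Lambda(g_j))-C$. So $\Lambda(g_j)$ is bounded, $g_j\le Ce^{-\zeta|x|}$, and $\int g_j\ge c>0$. Hence a subsequence converges to some $g\in\LC$, and the integrals and barycenters converge as well. As in Lemma \ref{exist}, $J_\infty(g)\le\liminf J_\infty(g_j)$. Thus $g$ is equivalent to $f_\infty$. Passing to centered representatives gives $f_{T_j}\to f_\infty$ along the subsequence, which proves the theorem.
\end{proof}

\end{document}
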